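\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}

\begin{document}

\title[Measure contraction without disintegration]{From local curvature-dimension bounds to measure contraction without disintegration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cavalletti and Sturm that a non-branching $\CD_{loc}(K,N)$ space satisfies $\MCP(K,N)$. Earlier proofs disintegrate the reference measure and study a density along almost every geodesic. We replace these densities by one function of one real variable, defined as the best constant in an inequality between two measures. The argument starts from the integral definition of $\CD_{loc}(K,N)$. It needs no disintegration, no pointwise curvature inequality, no almost everywhere uniqueness of geodesics and no globalization theorem.
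\end{abstract}

\maketitle

\section{Introduction}

The \emph{curvature-dimension condition} $\CD(K,N)$ of Sturm \cite{S1,S2} and Lott--Villani \cite{LV} gives a meaning to the bounds $\mathrm{Ric}\geq K$ and $\dim\leq N$ on a metric measure space $(M,d,m)$. It controls the entropy along optimal transports between absolutely continuous measures. The \emph{measure contraction property} $\MCP(K,N)$ of Ohta \cite{O} and Sturm \cite{S2} only controls how fast volume shrinks when it is moved towards a point. This is still enough for the sharp Bishop--Gromov and Bonnet--Myers theorems.

Cavalletti and Sturm \cite{CS} proved that on non-branching spaces the local condition $\CD_{loc}(K,N)$ implies $\MCP(K,N)$, with no loss in the constants. We know of two routes to this result.
\begin{itemize}
\item The original proof starts from the theorem of Bacher and Sturm \cite{BS} that $\CD_{loc}(K,N)$ implies the global reduced condition $\CD^*(K,N)$. It disintegrates $m$ over spheres, proves regularity of the resulting densities along almost every geodesic, and applies the pointwise form of the curvature condition to them.
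\item The localization theorem of Cavalletti and Mondino \cite{CMo} disintegrates $m$ along transport rays and shows that almost every ray is a $\CD(K,N)$ space. Integration over the rays issuing from a point then gives $\MCP(K,N)$, see \cite[Section 8]{CMi}. This route also goes through the regularity of conditional densities and the pointwise inequality. It covers essentially non-branching spaces, and it is the starting point of the full globalization theorem of Cavalletti and Milman \cite{CMi}, extended to infinite measures by Li \cite{Li}.
\end{itemize}

The purpose of this note is to prove the Cavalletti--Sturm theorem directly from the definitions. The only results we quote are the general facts on geodesics and optimal plans listed at the beginning of Section~\ref{S:prel}. None of them involves curvature.

The idea is to compare $m$ with a measure which has a product structure by construction. Take a family of geodesics issuing from $o$, and let $\omega$ be a superposition of their length measures. Let $h(r)$ be the best constant $c$ such that $c\,\omega\leq m$ near the sphere of radius $r$. On a manifold, $h(r)$ is an infimum over directions of normalized Jacobians. An infimum of concave functions is concave, so one can hope to work with $h$ alone and never construct the individual Jacobians. Indeed, $\CD_{loc}(K,N)$ propagates inequalities of the form $c\,\mu\leq m$ along short radial transports (Section~\ref{S:radial}). This gives a midpoint inequality for $h$, with no exceptional set (Section~\ref{S:local}). An induction shows that the ratio of $h$ to the model Jacobian is non-increasing (Section~\ref{S:global}). Finally, Fubini's theorem bounds $h$ from below at the far end of the geodesics (Section~\ref{S:mcp}).

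Several ingredients are borrowed. Radial transport between two thin shells of independent thicknesses, which is the source of the exponent $N-1$, is the key idea of \cite{CS}. Extracting uniform density bounds from the entropy inequality, by applying it to a part of a plan, follows Rajala \cite{R}, who proved in this way that the global condition $\CD(K,N)$ implies Ohta's $\MCP(K,N)$. Averaging over translations along geodesics goes back to Bianchini and Cavalletti \cite{BC}. Infima of conditional densities over families of rays occur in \cite{CGS}, after a disintegration. Our contribution is to define $h$ without densities and to run the whole proof on it.

The result is the following.

\begin{theorem}[Theorem \ref{T:main}]
Let $K\in\R$ and $N\geq1$. Let $(M,d,m)$ be a non-branching metric measure space with $\supp m=M$ or, more generally, such that $\supp m$ is a length space. If $(M,d,m)$ satisfies $\CD_{loc}(K,N)$, then it satisfies $\MCP(K,N)$.
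\end{theorem}

The hypothesis on the support is tacit in \cite{CS}. It cannot be omitted, and it costs no generality because it is implied by the conclusion; see Remark~\ref{R:support}. A final section comments on the scope of the method.

\section{Preliminaries}\label{S:prel}

A \emph{metric measure space} $(M,d,m)$ is a complete separable metric space with a nonzero, locally finite Borel measure. Open and closed balls are written $B_r(x)$ and $\bar B_r(x)$. We denote by $\G(M)$ the space of constant speed minimizing geodesics $\gamma:[0,1]\to M$ with the uniform topology, and we put $e_t(\gamma)=\gamma_t$ and $\ell(\gamma)=d(\gamma_0,\gamma_1)$.

The space is \emph{non-branching} if it is geodesic and, for all $x,y$, there is at most one $z$ such that $y$ is a midpoint of $x$ and $z$. In that case two geodesics that agree on $[0,a]$, with $a>0$, also agree on $[0,\min\{2a,1\}]$, and therefore coincide.

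An \emph{optimal plan} from $\nu_0$ to $\nu_1$ is a probability measure $\Xi$ on $\G(M)$ such that $(e_0,e_1)_\sharp\Xi$ is an optimal coupling of $\nu_0$ and $\nu_1$ for the cost $d^2$. We use the following standard facts.
\begin{itemize}
\item If $M$ is geodesic, every geodesic of the $L^2$-Wasserstein space $\mathcal P_2(M)$ has the form $t\mapsto e_{t\,\sharp}\Xi$ for an optimal plan $\Xi$ \cite{Lis}.
\item On a compact space, weak limits of optimal couplings are optimal \cite[Theorem 5.20]{V}.
\item A complete, locally compact length space is proper and geodesic (Hopf--Rinow, \cite[Section 2.5]{BBI}).
\item On a proper geodesic space there is a Borel map $G:M^2\to\G(M)$ such that $G(x,y)$ joins $x$ to $y$ (measurable selection, \cite[Theorem 5.2.1]{Sr}).
\end{itemize}

\subsection{The curvature conditions}

For $K\in\R$ and $N>1$ let $s$ be the solution of
\[
s''+\frac{K}{N-1}\,s=0,\qquad s(0)=0,\quad s'(0)=1.
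\]
It is positive on $(0,D)$, where $D=\pi\sqrt{(N-1)/K}$ if $K>0$ and $D=\infty$ otherwise. For $t\in(0,1)$ put
\[
\varsigma^{(t)}_{K,N}(\theta)=t\,\Big(\frac{s(t\theta)}{s(\theta)}\Big)^{N-1}\qquad\text{if }0<\theta<D,
\]
with the value $t^N$ at $\theta=0$ and $\infty$ for $\theta\geq D$. For $N=1$ the coefficient is $t$ if $K\theta^2\leq0$ and $\infty$ otherwise; this is the pointwise limit as $N\downarrow1$. In all cases $\tau^{(t)}_{K,N}=(\varsigma^{(t)}_{K,N})^{1/N}$. We usually omit the indices $K,N$.

\begin{definition}[Local curvature-dimension condition]
The space satisfies $\CD_{loc}(K,N)$ if every point has a neighborhood $U$ with the following property. For all $\nu_0=\varrho_0m$ and $\nu_1=\varrho_1m$ in $\mathcal P_2(M)$ supported in $U$, there are an optimal coupling $q$ and a Wasserstein geodesic $\nu_t=\varrho_tm$ between them such that
\begin{equation}\label{E:CD}
\begin{aligned}
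\int\varrho_t^{1-1/N'}dm\geq\int\Big[&\tau^{(1-t)}_{K,N'}(d(x,y))\,\varrho_0(x)^{-1/N'}\\
&+\tau^{(t)}_{K,N'}(d(x,y))\,\varrho_1(y)^{-1/N'}\Big]\,q(dx\,dy)
\end{aligned}
\end{equation}
for all $t\in(0,1)$ and $N'\geq N$. We call such a set $U$ a \emph{$\CD$-neighborhood}.
\end{definition}

The left-hand side of \eqref{E:CD} will only be used through H\"older's inequality: for $\nu=\varrho m$ and a Borel set $E$ of finite measure,
\begin{equation}\label{E:holder}
\int_E\varrho^{1-1/N}dm\leq m(E)^{1/N}\,\nu(E)^{1-1/N}.
\end{equation}

As in \cite{CS}, we use Sturm's form of the measure contraction property.

\begin{definition}[Measure contraction property]
The space satisfies $\MCP(K,N)$ if for every $t\in(0,1)$ there is a Markov kernel $Q_t$ from $M^2$ to $M$ with two properties. For $m\otimes m$-a.e.\ $(x,y)$, the measure $Q_t(x,y;\cdot)$ is concentrated on points $z$ with $d(x,z)=t\,d(x,y)$ and $d(z,y)=(1-t)\,d(x,y)$. For $m$-a.e.\ $x$ and every Borel set $B$,
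\begin{equation}\label{E:MCP}
\begin{aligned}
\int\varsigma^{(t)}(d(x,y))\,Q_t(x,y;B)\,m(dy)&\leq m(B),\\
\int\varsigma^{(1-t)}(d(x,y))\,Q_t(y,x;B)\,m(dy)&\leq m(B).
\end{aligned}
\end{equation}
\end{definition}

\subsection{The support of the measure}

\begin{remark}\label{R:support}
The choice $B=M\setminus\supp m$ in \eqref{E:MCP} shows that almost every pair of points has a midpoint in $\supp m$. Hence the complete space $\supp m$ has approximate midpoints, so $\MCP(K,N)$ forces it to be a length space. The local condition does not: consider $\R$ with Lebesgue measure restricted to $[0,1]\cup[2,3]$. The need for such a hypothesis is also pointed out in \cite{CMi}.
\end{remark}

The next lemma is well known (see \cite{BS}). We include the short proof.

\begin{lemma}\label{L:compact}
If $M$ is geodesic and satisfies $\CD_{loc}(K,N)$ with $N>1$, then $\supp m$ is locally compact.
\end{lemma}

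\begin{proof}
Let $x\in\supp m$. Choose $r<D/2$ such that $B_{4r}(x)$ has finite measure and lies in a $\CD$-neighborhood, and put $B=B_r(x)$. Given $t\in(0,1)$ and $y\in B\cap\supp m$, apply \eqref{E:CD} to the normalized restrictions $\nu_0,\nu_1$ of $m$ to $B\cap B_{tr}(y)$ and to $B$. Then $\nu_t$ is concentrated on $B_{3tr}(y)$, and \eqref{E:holder} gives
\[
m(B_{3tr}(y))\geq m(B)\min_{[0,2r]}\varsigma^{(t)}>0 .
\]
This bound does not depend on $y$, and the balls lie in $B_{4r}(x)$. So every $6tr$-separated subset of $B\cap\supp m$ is finite. Thus $B\cap\supp m$ is totally bounded and has compact closure.
\end{proof}

\section{Radial transport}\label{S:radial}

Until Theorem~\ref{T:main} we assume that $N>1$ and that $(M,d,m)$ is a proper, non-branching $\CD_{loc}(K,N)$ space with $\supp m=M$. We fix $o\in M$ and put $u=d(o,\cdot)$.

\begin{definition}
A finite measure $\Xi$ on $\G(M)$ with bounded support is \emph{radial} if there are $\alpha>0$ and $\beta\in\R$ such that $\Xi$-a.e.\ $\eta$ satisfies
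\begin{equation}\label{E:radial}
u(\eta_0)>0,\qquad u(\eta_1)=\alpha u(\eta_0)+\beta,\qquad \ell(\eta)=u(\eta_1)-u(\eta_0).
\end{equation}
\end{definition}

Non-branching is used only in the following lemma.

\begin{lemma}\label{L:unique}
A radial probability measure $\Xi$ is the only optimal plan from $\nu_0=e_{0\,\sharp}\Xi$ to $\nu_1=e_{1\,\sharp}\Xi$.
\end{lemma}

\begin{proof}
Let $\Xi'$ be an optimal plan from $\nu_0$ to $\nu_1$, and consider
\[
F(x,y)=\big(u(y)-\alpha u(x)-\beta\big)^2+\alpha\big[d(x,y)^2-(u(y)-u(x))^2\big].
\]
Both summands are nonnegative. The terms in $u(x)u(y)$ cancel, so $F-\alpha d^2$ is a function of $x$ plus a function of $y$. By optimality,
\[
\int F(\eta_0,\eta_1)\,d\Xi'\leq\int F(\eta_0,\eta_1)\,d\Xi=0 .
\]
Since moreover $0<u\leq\alpha u+\beta$ holds $\nu_0$-a.e., $\Xi'$ is concentrated on the Borel set $S$ of geodesics satisfying \eqref{E:radial}.

Two elements of $S$ with the same initial point $x$ have the same length, and each of them prolongs a fixed nonconstant geodesic from $o$ to $x$ to a minimizing geodesic. By non-branching they coincide. So $e_0$ is injective on $S$, and $\Xi'(C)=\nu_0(e_0(C))=\Xi(C)$ for every compact $C\subset S$. Hence $\Xi'=\Xi$.
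\end{proof}

The next lemma contains all that we need from now on about curvature. The constants $c_0,c_1$ may vanish, so the marginals may be singular.

\begin{lemma}[Density bounds]\label{L:bound}
For every $R>0$ there is $\ve=\ve(R)\in(0,D/6)$ with the following property. Let $\Xi$ be radial and concentrated on geodesics in $\bar B_R(o)$ of length at most $\ve$, and put $\mu_t=e_{t\,\sharp}\Xi$. Let $t\in(0,1)$ and $c_0,c_1,c\in[0,\infty)$. Suppose that $c_0\mu_0\leq m$, $c_1\mu_1\leq m$ and
\[
c^{1/N}\leq\tau^{(1-t)}(\ell(\eta))\,c_0^{1/N}+\tau^{(t)}(\ell(\eta))\,c_1^{1/N}\qquad\text{for $\Xi$-a.e.\ }\eta .
\]
Then $c\,\mu_t\leq m$.
\end{lemma}

\begin{proof}
By compactness, choose $\ve<D/6$ such that $\bar B_{3\ve}(x)$ lies in a $\CD$-neighborhood for every $x\in\bar B_R(o)$. By additivity and inner regularity it suffices to prove $cp\leq m(E)$, where $E$ is a compact subset of one of the balls $B_\ve(x)$ and $p=\mu_t(E)>0$.

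\emph{Step 1.} Let $\Xi^E$ be the restriction of $\Xi/p$ to $\{\eta:\eta_t\in E\}$. It is a radial probability measure. Its marginals $\nu_i=e_{i\,\sharp}\Xi^E$, $i=0,1$, are supported in $\bar B_{2\ve}(x)$ and satisfy $pc_i\nu_i\leq m$. If $c_i>0$, put $\nu_i^n=\nu_i$. If $c_i=0$, use $\supp m=M$ to choose absolutely continuous probability measures $\nu_i^n$ on $\bar B_{3\ve}(x)$ that converge weakly to $\nu_i$. In both cases $pc_i\nu_i^n\leq m$.

Let $q^n$ and $(\nu^n_t)$ be the coupling and the geodesic given by \eqref{E:CD}. Each of the two is induced by an optimal plan from $\nu_0^n$ to $\nu_1^n$. These plans live on the compact set of geodesics with endpoints in $\bar B_{3\ve}(x)$, all of which stay in $W=\bar B_{6\ve}(x)$. Every weak limit point is an optimal plan from $\nu_0$ to $\nu_1$, and so equals $\Xi^E$ by Lemma~\ref{L:unique}. Therefore $q^n\to(e_0,e_1)_\sharp\Xi^E$ and $\nu_t^n\to e_{t\,\sharp}\Xi^E$ weakly.

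\emph{Step 2.} Let $V\supset E$ be open and bounded. By \eqref{E:CD} and \eqref{E:holder},
\begin{multline*}
m(V)^{1/N}+m(W)^{1/N}\,\nu^n_t(W\setminus V)^{1-1/N}\\
\geq p^{1/N}\int\Big[\tau^{(1-t)}(d)\,c_0^{1/N}+\tau^{(t)}(d)\,c_1^{1/N}\Big]\,dq^n .
\end{multline*}
The integrand is continuous because $d\leq6\ve<D$. Also $\nu_t^n(W\setminus V)\to0$, because $e_{t\,\sharp}\Xi^E$ is concentrated on $E$. In the limit we get $m(V)\geq pc$, and it remains to let $V$ decrease to $E$.
\end{proof}

\section{The local estimate}\label{S:local}

For a nonconstant geodesic $\gamma$ starting at $o$ and $0\leq r\leq\ell(\gamma)$, let $\gamma[r]=\gamma_{r/\ell(\gamma)}$ be its point at distance $r$ from $o$. In this section and the next we fix $R>0$ and a nonzero finite measure $\Pi$ on the geodesics that start at $o$ and have length at least $R$. We write $\ve=\ve(R)$ and define a measure $\omega$ on $\{0<u<R\}$ by
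\begin{equation}\label{E:omega}
\omega(E)=\int\!\!\int_0^R1_E(\gamma[r])\,dr\,\Pi(d\gamma).
\end{equation}

\begin{definition}
A number $c\geq0$ is \emph{admissible} at $r\in(0,R)$ if $c\,\omega\leq m$ on the shell $\{|u-r|<\lambda\}$ for some $\lambda>0$. The \emph{profile} $h(r)\in[0,\infty]$ is the supremum of the numbers admissible at $r$.
\end{definition}

Admissibility is an open condition on $r$, so $h$ is lower semicontinuous. For every $c$, the set $\{h(u)>c\}$ is covered by countably many shells on which $c\,\omega\leq m$. Approximating $h$ from below by simple functions, we obtain
\begin{equation}\label{E:profile}
h(u)\,\omega\leq m .
\end{equation}

\begin{proposition}\label{P:mid}
Let $0<r_0<r_1<R$ with $r_1-r_0<\ve$, and let $L_0,L_1>0$. Put $r_t=(1-t)r_0+tr_1$ and $L_t=(1-t)L_0+tL_1$. Then
\begin{equation}\label{E:mid}
\big(L_{1/2}\,h(r_{1/2})\big)^{1/N}\geq\tau^{(1/2)}(r_1-r_0)\Big[\big(L_0h(r_0)\big)^{1/N}+\big(L_1h(r_1)\big)^{1/N}\Big].
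\end{equation}
\end{proposition}

\begin{proof}
Let $c_i$ be admissible at $r_i$ for $i=0,1$, and let $\lambda>0$ be small. Let $\Xi$ be the image of $\Pi\otimes\mathcal L^1|_{(-\lambda,\lambda)}$ under the map that sends $(\gamma,v)$ to the geodesic $t\mapsto\gamma[r_t+vL_t]$. Then $\Xi$ is radial with $\alpha=L_1/L_0$, its geodesics are shorter than $\ve$, and
\[
\mu_t=e_{t\,\sharp}\Xi=L_t^{-1}\,\omega|_{\{|u-r_t|<\lambda L_t\}} .
\]
In particular $L_ic_i\,\mu_i\leq m$ for $i=0,1$. Lemma~\ref{L:bound} gives $c\,\mu_{1/2}\leq m$, where
\[
c^{1/N}=\min_{|v|\leq\lambda}\tau^{(1/2)}\big(r_1-r_0+v(L_1-L_0)\big)\cdot\big[(L_0c_0)^{1/N}+(L_1c_1)^{1/N}\big].
\]
So $c/L_{1/2}$ is admissible at $r_{1/2}$. Now let $\lambda\to0$, and take the supremum over $c_0$ and $c_1$.
\end{proof}

\section{The global estimate}\label{S:global}

A bound for $\omega$ near the outer sphere propagates all the way to $o$.

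\begin{proposition}[Local to global]\label{P:global}
Suppose that $c\,\omega\leq m$ on $\{R-\delta<u<R\}$ for some $c>0$ and $\delta\in(0,R)$. Then $R<D$ and
\[
c\,\Big(\frac{s(u)}{s(R)}\Big)^{N-1}\omega\leq m .
\]
\end{proposition}

\begin{proof}
On the interval $I=(0,\min\{R,D\})$ consider the lower semicontinuous function $w=(h/s^{N-1})^{1/N}$.

\emph{Step 1.} Let $r_0,r_1\in I$ with $0<\theta=r_1-r_0<\ve$. Choose the thicknesses $L_0=s(r_0)$ and $L_1=s(r_1)$, so that $(L_ih(r_i))^{1/N}=s(r_i)w(r_i)$. The addition formula for $s$ reads $s(r_{1/2})=(L_0+L_1)\,s(\theta/2)/s(\theta)$, whence
\[
L_{1/2}\,s(r_{1/2})^{N-1}=(L_0+L_1)^N\,\varsigma^{(1/2)}(\theta).
\]
The distortion coefficient therefore cancels from \eqref{E:mid}, and we are left with
\begin{equation}\label{E:mean}
w(r_{1/2})\geq\frac{s(r_0)\,w(r_0)+s(r_1)\,w(r_1)}{s(r_0)+s(r_1)} .
\end{equation}

\emph{Step 2.} We show that $w$ is non-increasing. Let $0<a<\ve/2$ with $2a\in I$. Take $r_1=2a-r_0$ in \eqref{E:mean}, discard the term $s(r_0)w(r_0)$ and let $r_0\downarrow0$. Since $s(0)=0$, lower semicontinuity gives $w(a)\geq w(2a)$. Next, if $w((k-1)a)\geq w(ka)$ and $(k+1)a\in I$, then \eqref{E:mean} with midpoint $ka$ rules out $w((k+1)a)>w(ka)$. So $w$ is non-increasing along the multiples of $a$ in $I$.

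Given $r<r'$ in $I$, take $a=r/n$ and $k_n=\lfloor nr'/r\rfloor\geq n$. Then
\[
w(r)\geq\liminf_{n\to\infty}w(k_nr/n)\geq w(r').
\]

\emph{Step 3.} By hypothesis $h\geq c$ on $(R-\delta,R)$. By \eqref{E:mid}, positivity of $h$ at $r_1$ implies positivity on the open interval of length $\frac12\min\{r_1,\ve\}$ to the left of $r_1$. Hence $h>0$ on $(0,R)$.

Suppose that $R\geq D$. Then $\liminf_{r\uparrow D}h(r)>0$, by hypothesis if $R=D$ and by lower semicontinuity if $R>D$. Since $s(D)=0$, it follows that $w(r)\to\infty$ as $r\uparrow D$. Step~2 then gives $h=\infty$ on $(0,D)$, which contradicts \eqref{E:profile}.

Thus $R<D$, and Step~2 gives $w^N\geq c/s(R)^{N-1}$ on $(0,R)$. Inserting this into \eqref{E:profile} proves the claim.
\end{proof}

\section{From the global estimate to $\MCP(K,N)$}\label{S:mcp}

We prove the contraction inequality for every choice of geodesics from $o$. This is why their uniqueness is never needed.

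\begin{proposition}\label{P:contract}
Let $\Pi$ be a measure on the geodesics starting at $o$ such that $e_{1\,\sharp}\Pi\leq m$. Then
\[
e_{t\,\sharp}\big(\varsigma^{(t)}(\ell)\,\Pi\big)\leq m\qquad\text{for every }t\in(0,1).
\]
\end{proposition}

\begin{proof}
The constant geodesic contributes at most $m|_{\{o\}}$ to the left-hand side, and the other geodesics give no mass to $o$. By monotone convergence we may therefore assume that $0<a\leq\ell\leq b<\infty$ holds $\Pi$-a.e. In particular $\Pi$ is finite. Fix $c\in(0,1)$.

\emph{Step 1.} Let $\theta=\min\{a/2,\ve(b)\}$. For $0<\lambda<\theta$, let $\mu^\lambda$ be the image of $\Pi$ under $\gamma\mapsto\gamma[\ell(\gamma)-\lambda]$. Replacing each geodesic by its final segment of length $\theta$ turns $\Pi$ into a radial measure, with $\alpha=1$ and $\beta=\theta$. Lemma~\ref{L:bound} with $c_0=0$ and $c_1=1$ gives $\varsigma^{(1-\lambda/\theta)}(\theta)\,\mu^\lambda\leq m$. The coefficient tends to $1$ as $\lambda\to0$. So for every sufficiently small $\delta<\min\{\theta/2,(1-t)a\}$ we have
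\begin{equation}\label{E:slide}
c\,\mu^\lambda\leq m\qquad\text{for }0<\lambda<2\delta .
\end{equation}

\emph{Step 2.} Let $R$ be any number such that the restriction $\Pi_R$ of $\Pi$ to $\{R\leq\ell<R+\delta\}$ is nonzero. Then $R>a-\delta$, which implies $R>\delta$ and $t(R+\delta)<R$. Let $\omega_R$ be the measure \eqref{E:omega} associated with $R$ and $\Pi_R$. For a Borel set $E\subset\{R-\delta<u<R\}$ put
\[
E_\lambda=\{x\in E:R\leq u(x)+\lambda<R+\delta\}.
\]
If $R\leq\ell(\gamma)<R+\delta$ and $\gamma[r]\in E$, then $\lambda=\ell(\gamma)-r$ lies in $(0,2\delta)$ and $\gamma[r]\in E_\lambda$. By \eqref{E:slide} and Fubini's theorem,
\[
c\,\omega_R(E)\leq c\int_0^{2\delta}\mu^\lambda(E_\lambda)\,d\lambda\leq\int_\R m(E_\lambda)\,d\lambda=\delta\,m(E).
\]
Proposition~\ref{P:global} now yields $R<D$ and
\begin{equation}\label{E:shell}
\frac c\delta\,\Big(\frac{s(u)}{s(R)}\Big)^{N-1}\omega_R\leq m .
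\end{equation}
In particular $\Pi_R=0$ for all $R\geq D$, so $\ell<D$ holds $\Pi$-a.e.

\emph{Step 3.} Let $\varphi\geq0$ be continuous with compact support. Integrate $\varphi$ against \eqref{E:shell} over the shell $\{tR\leq u<t(R+\delta)\}$, and sum over $R=\delta,2\delta,\dots$. These shells are disjoint. With $R_\gamma=\delta\lfloor\ell(\gamma)/\delta\rfloor$ we get
\[
c\int\bigg[\frac1\delta\int_{tR_\gamma}^{t(R_\gamma+\delta)}\varphi(\gamma[r])\Big(\frac{s(r)}{s(R_\gamma)}\Big)^{N-1}dr\bigg]\Pi(d\gamma)\leq\int\varphi\,dm .
\]
The inner interval has length $t\delta$ and contains $t\ell(\gamma)$. So the bracket tends to $\varsigma^{(t)}(\ell(\gamma))\,\varphi(\gamma_t)$ as $\delta\to0$. Apply Fatou's lemma, and then let $c\uparrow1$.
\end{proof}

We now drop the standing assumptions of Section~\ref{S:radial}.

\begin{theorem}\label{T:main}
Let $K\in\R$ and $N\geq1$. Let $(M,d,m)$ be a non-branching metric measure space such that $\supp m$ is a length space. If $(M,d,m)$ satisfies $\CD_{loc}(K,N)$, then it satisfies $\MCP(K,N)$.
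\end{theorem}

\begin{proof}
\emph{Step 1.} Let $N>1$. By Lemma~\ref{L:compact} and the Hopf--Rinow theorem, $\supp m$ is proper and geodesic. It inherits non-branching and $\CD_{loc}(K,N)$ from $M$, and the values of $Q_t$ outside $(\supp m)^2$ are irrelevant. So we may assume that $M=\supp m$.

Choose a Borel selection of geodesics $G:M^2\to\G(M)$ and put
\[
Q_t(x,y;B)=1_B\big(G(x,y)_t\big).
\]
Fix any $x\in M$ and take $o=x$. Proposition~\ref{P:contract}, applied to the image of $m$ under $y\mapsto G(x,y)$, is the first inequality in \eqref{E:MCP}. For the second, apply it at time $1-t$ to the image of $m$ under the map sending $y$ to the reversal of $G(y,x)$.

\emph{Step 2.} Let $N=1$. By definition $\CD_{loc}(K,1)$ implies $\CD_{loc}(K,N')$ for all $N'>1$. The kernel of Step~1 does not depend on $N'$, so \eqref{E:MCP} follows from Fatou's lemma as $N'\downarrow1$.
\end{proof}

\section*{Outlook}

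The point $o$ can be replaced by any nonempty compact set $A\subset\supp m$. Take $u=d(A,\cdot)$, read $\{u\leq R\}$ for $\bar B_R(o)$, and use the geodesics with $\gamma_0\in A$ and $\ell(\gamma)=u(\gamma_1)$ in place of those starting at $o$. Sections~\ref{S:radial}--\ref{S:global} and Proposition~\ref{P:contract} then hold with the same proofs. This gives the sharp contraction inequality towards $A$, with no convexity assumption on $A$.

The argument does not recover the later and stronger results of \cite{CMo,CMi}. We apply Lemma~\ref{L:unique} to marginals that may be singular, so the proof does not cover essentially non-branching spaces as it stands. It also concerns radial transports only, and it does not give the global condition $\CD(K,N)$.

\end{document}
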